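\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\epsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\expect}{\mathbb{E}}
\DeclareMathOperator{\prob}{\mathbb{P}}

\title[AC spectrum for random quantum trees]{A short proof of absolutely continuous spectrum for random quantum trees}
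\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Anantharaman, Ingremeau, Sabri and Winn proved that the pure absolutely continuous spectrum of a class of quantum trees of finite cone type persists under weak random perturbations of the edge lengths and coupling constants, with inverse moment bounds on the Weyl--Titchmarsh functions. We give a short proof, based on a variance identity and a deterministic inequality between generations. It yields stretched exponential tails, and hence all moments in a single disorder window, with no regularity assumption on the disorder.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give an elementary proof of the main theorem of Anantharaman, Ingremeau, Sabri and Winn \cite[Theorem~1.7]{AISW}, on the stability of pure absolutely continuous (AC) spectrum for weakly disordered quantum trees.

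For discrete operators, the first result of this kind is Klein's theorem on the regular tree \cite{Klein}. Froese, Hasler and Spitzer \cite{FHS} found a proof by hyperbolic geometry. Their method was extended to trees of finite cone type by Keller, Lenz and Warzel \cite{KLW}, and was simplified for Galton--Watson trees by Arras and Bordenave \cite{AB}. On the regular tree, Drogin and Smart \cite[\S4]{DS} replaced the pointwise contraction estimates of these works by a concentration argument, which Jak\v{s}i\'c and Last \cite{JL} have recently shortened. That argument controls the second moment of a hyperbolic distance in three stages: the distance concentrates, then the Green's function concentrates, and then the point of concentration is identified. In \cite{JL}, purity is deduced from a structure theorem for absolutely continuous single-site laws.

For quantum trees, Aizenman, Sims and Warzel \cite{ASW} showed that some AC spectrum survives on the regular tree with random lengths. Purity and resolvent bounds were obtained in \cite{AISW}, on more general trees, by adapting \cite{KLW}. That proof uses a two-step expansion, an average over permutations, the Perron--Frobenius theorem, and a uniform contraction estimate proved by a long analysis of three cases. A separate bootstrap, for H\"older continuous disorder, makes the disorder window independent of the moment \cite[Theorem~1.8]{AISW}.

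Our proof covers both theorems and has two steps. The first bounds the \emph{first} moment of the hyperbolic distance. At a vertex, the loss in the convexity inequality for this distance is exactly a variance, so one application of the Cauchy--Schwarz inequality gives concentration in $L^1$. The rest of this step is linear. The second step observes that a Weyl--Titchmarsh function can be close to the boundary of the half-plane only if two independent ones are. Its tail probability is therefore squared from one scale to the next, and all moments follow.

Several ideas are borrowed. The use of the distance $\gamma$ below and of its convexity comes from \cite{FHS}, and the weights $p_c$ from \cite{KLW}. The plan of forcing independent branches to agree and then invoking the free recursion goes back to \cite{ASW}. Its versions in \cite{DS,JL} are the closest to our first step, and the two-term case of the identity \eqref{e:vertex} is displayed in \cite[\S2]{DS} as a proof of convexity. Recursive tail inequalities appear in \cite{AW,AS17} and \cite[\S5.4]{AISW}, where they rely on the regularity of the disorder. What we have not seen elsewhere is the first moment argument of Proposition~\ref{p:first} and the deterministic Lemma~\ref{l:two}.

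\subsection{Definitions}

Let $\T$ be a tree with degrees between $2$ and $Q+1$, and let $B$ be its set of directed edges. An edge $b\in B$ has an origin $o_b$, a terminus $t_b$ and a reversal $\hat b$. Its \emph{children} are the elements of $\cN_b^+=\{c\in B: o_c=t_b,\ c\ne\hat b\}$.

A \emph{quantum tree} $\bT$ is obtained by identifying each $b$ with an interval $[0,L_b]$, where $L_{\hat b}=L_b$, and choosing real potentials $W_b(x)=W_{\hat b}(L_b-x)$ and real coupling constants $\alpha_v$. We always assume that $L_b^{\pm1}$, $W_b$ and $\alpha_v$ are uniformly bounded. The operator $\cH f=-f''+Wf$ acts on the functions in the direct sum of the spaces $W^{2,2}(0,L_b)$ that satisfy the \emph{$\delta$-conditions}: at each vertex $v$,
\[
f\text{ is continuous}\qquad\text{and}\qquad \sum_{b:\,o_b=v}f_b'(0)=\alpha_vf(v)\,.
\]

The \emph{cone} $\bT_b$ consists of $b$ and all its descendants. Its \emph{data} are the triples $(L_c,W_c,\alpha_{t_c})$ for $c$ in the cone. Let $\cH_b^D$ be the operator on $\bT_b$ with the Dirichlet condition at $o_b$ and $\delta$-conditions elsewhere. Under the above bounds, $\cH$ and $\cH_b^D$ are self-adjoint \cite[\S1.4]{BK}.

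Let $\h$ be the open upper half-plane. For $z\in\h$ there is a unique $V_b\in L^2(\bT_b)$ that solves $-V''+WV=zV$, equals $1$ at $o_b$, and satisfies the $\delta$-conditions at the other vertices (Lemma~\ref{l:wt}). The \emph{Weyl--Titchmarsh (WT) function} is its derivative at the origin,
\[
R_b=R_b(z)=V_b'(0)\in\h\,.
\]
This is $R_z^+(o_b)$ in the notation of \cite{AISW}. We measure its size by
\[
N(g)=\frac{1+|g|^2}{\Im g}\,,\qquad g\in\h\,,
\]
which dominates both $|g|$ and $1/\Im g$.

\subsection{Cone types and the unperturbed spectrum}

Fix an edge $b_o$. An edge $b\neq b_o,\hat b_o$ is called \emph{forward} if it points away from $b_o$. The children of a forward edge are forward, and exactly one edge leaving each vertex is not forward. The \emph{label} of a forward edge is the isomorphism class of its cone, data included. The tree has \emph{finite cone type} if the set $\mathfrak A$ of labels is finite. In that case $M_{k,l}$ denotes the number of children of label $l$ of an edge of label $k$.

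From now on $\bT$ is of finite cone type. We mark its data and WT functions with a superscript $0$ and denote its operator by $\cH_0$. Set
\[
\Sigma=\big\{\lambda\in\R:\ R_b^0(\lambda+\ii0)\text{ exists and lies in }\h\text{ for every forward edge }b\big\}\,.
\]
The following conditions are those of \cite{AISW}.
\begin{itemize}
\item[\textbf{(C0)}] Every vertex has degree at least $3$.
\item[\textbf{(C1)}] $\bT$ is the universal cover of a finite connected quantum graph $\mathbf G$, other than a cycle, whose degrees are at least $2$.
\item[\textbf{(C2)}] Every $k\in\mathfrak A$ admits a label $k'$ such that $M_{k,k'}\ge1$, and $M_{k',l}\ge1$ whenever $M_{k,l}\ge1$.
\end{itemize}

Under \textbf{(C1)}, the set $\Sigma$ is the whole spectrum up to a discrete set. This band structure is due to \cite[Theorem~1.4]{AISW}. We include a proof for completeness; it is not used in the proof of the main theorem.

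\begin{thm}\label{t:det}
Assume \emph{\textbf{(C1)}}. There is a closed discrete set $\mathfrak D\subset\R$ such that each component of $\R\setminus\mathfrak D$ is either disjoint from $\sigma(\cH_0)$, or contained in $\Sigma\cap\sigma(\cH_0)$. In the latter components the spectrum is purely AC.
\end{thm}

\subsection{Random perturbations}

Suppose now that there are no edge potentials. Let $\cH_\eps^\omega$ be the operator on $\T$ with random lengths $L_b^\omega$ and random couplings $\alpha_v^\omega$, subject to the following assumptions.
\begin{itemize}
\item[\textbf{(P0)}] $|L_b^\omega-L_b^0|\le\eps$ and $|\alpha_v^\omega-\alpha_v^0|\le\eps$ for all $b$ and $v$.
\item[\textbf{(P1)}] If the cones of two forward edges have no edge in common, their random data are independent.
\item[\textbf{(P2)}] If two forward edges have the same label, the random data of their cones have the same law, after identification by an isomorphism of the unperturbed cones.
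\end{itemize}
Let $\sigma_D=\{(\pi n/L_b^0)^2: n\ge1,\ b\in B\}$ be the set of Dirichlet values.

\begin{thm}\label{t:random}
Let $\bT$ be a tree of finite cone type, without edge potentials, satisfying \emph{\textbf{(C0)}} and \emph{\textbf{(C2)}}. Let $I\subset\Sigma\setminus\sigma_D$ be compact. There are constants $\eps_0,\beta,K>0$ and a bounded open set $J\supset I$ such that, for every perturbation satisfying \emph{\textbf{(P0)}}--\emph{\textbf{(P2)}} with $\eps\le\eps_0$,
\begin{equation}\label{e:main}
\prob\big(N(R_b(z))>t\big)\le K\ee^{-t^\beta}\qquad\text{for all }b\in B,\ z\in J+\ii(0,1],\ t>0\,.
\end{equation}
In particular, for every $s>0$,
\begin{equation}\label{e:greens}
\sup_{b\in B}\ \sup_{\lambda\in J,\ \eta\in(0,1]}\expect\big(|\Im R_b(\lambda+\ii\eta)|^{-s}+|R_b(\lambda+\ii\eta)|^s\big)<\infty\,.
\end{equation}
Almost surely, $J\subset\sigma(\cH_\eps^\omega)$ and the spectrum of $\cH_\eps^\omega$ in $J$ is purely AC.
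\end{thm}

\begin{rem}
Theorem~\ref{t:random} contains Theorems~1.7 and~1.8 of \cite{AISW}. The bound \eqref{e:greens} implies the condition (Green-$s$) of that paper. The set called $\Sigma$ there is a union of open bands on which the unperturbed WT functions have limits in $\h$, so it is contained in ours. The set of energies excluded there contains $\sigma_D$. We do not need \textbf{(C1)}, the nonnegativity of the couplings, or the H\"older condition (P3) of \cite[Theorem~1.8]{AISW}.

Assumption \textbf{(P1)} is worded in \cite{AISW} for the variables at two vertices with disjoint forward trees. We have stated it for the two trees, which is how it is applied in \cite[\S5.2]{AISW} to obtain independent WT functions. The data of an edge may depend on those of its descendants.
\end{rem}

\section{Green's function and WT functions}\label{s:green}

This section collects standard facts, valid on any quantum tree; compare \cite{ASW} and \cite[\S2]{AISW}. They are proved in Appendix~\ref{s:app}.

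Let $C_b(x)$ and $S_b(x)$ solve $-f''+W_bf=zf$ with $C_b(0)=S_b'(0)=1$ and $C_b'(0)=S_b(0)=0$. When no argument is written, they are evaluated at $x=L_b$. Thus $S_b=\sin(\sqrt zL_b)/\sqrt z$ if $W_b=0$. Put
\[
\wt R_b=\sum_{c\in\cN_b^+}R_c\,,\qquad \zeta_b=C_b+R_bS_b\,,\qquad
T_b=\begin{pmatrix}S_b'&-S_b\\-C_b'&C_b\end{pmatrix}\begin{pmatrix}1&0\\-\alpha_{t_b}&1\end{pmatrix}.
\]
The matrix $T_b$ is entire in $z$, is real for real $z$, and has determinant $1$.

\begin{lem}\label{l:wt}
For $z\in\h$, the solution $V_b$ exists and is unique. The function $R_b$ is holomorphic from $\h$ to $\h$, and
\begin{gather}
\binom1{R_b}=\zeta_b\,T_b\binom1{\wt R_b}\,,\label{e:rec}\\
|\zeta_b|^2\Im\wt R_b<\Im R_b\,,\label{e:current}\\
N(R_b)\le K/\Im z\,,\label{e:apriori}
\end{gather}
where $K$ depends only on bounds for $|z|$ and for the data. For $0\le x\le y\le L_b$, the kernel of $G^z=(\cH-z)^{-1}$ on the edge $b$ is
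\begin{equation}\label{e:kernel}
G^z(x,y)=G^z(y,x)=-\frac{\big(C_b(x)-R_b^-S_b(x)\big)\big(C_b(y)+R_bS_b(y)\big)}{R_b+R_b^-}\,,
\end{equation}
where $R_b^-=\wt R_{\hat b}-\alpha_{o_b}$.
\end{lem}

Suppose that $R_b$ and $\wt R_b$ have finite limits at a real energy. Then \eqref{e:rec} holds in the limit with $T_b$ real. Taking the determinant of each side with its complex conjugate gives
\begin{equation}\label{e:real}
\Im R_b=|\zeta_b|^2\Im\wt R_b\qquad\text{and}\qquad\zeta_b\ne0\,.
\end{equation}

\begin{lem}\label{l:ac}
Let $J\subset\R$ be bounded and open. Suppose that for every vertex $v$,
\begin{equation}\label{e:crit}
\liminf_{n\to\infty}\int_J\ \sum_{b:\,o_b=v}N\big(R_b(\lambda+\ii/n)\big)^2\,\dd\lambda<\infty\,.
\end{equation}
Then $J\subset\sigma(\cH)$, and the spectrum of $\cH$ in $J$ is purely AC.
\end{lem}

\section{The spectrum of the unperturbed tree}

Here we prove Theorem~\ref{t:det}. We follow the algebraic route of \cite{AS19} and \cite[\S3]{AISW}, except that the invertibility of the Jacobian is read off from \eqref{e:current}. Three classical facts are used.
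\begin{itemize}
\item If elements $x_1,\dots,x_n$ of an extension of a field $k$ satisfy $n$ polynomial equations over $k$ with nonzero Jacobian determinant, they are algebraic over $k$ \cite[Proposition~VIII.5.3]{Lang}.
\item Every root of a nonzero polynomial over the field of meromorphic germs at $\lambda_0$ is a convergent Puiseux series $\sum_{n\ge n_0}u_n(z-\lambda_0)^{n/d}$ \cite[\S3.5]{Simon}.
\item In a graph $\mathbf G$ as in \textbf{(C1)}, any directed edge can be reached from any other by a non-backtracking path \cite[Lemma~3.1]{OW}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{t:det}]
We drop the superscript $0$. The function $R_b$ depends only on the projection $j$ of $b$ to $\mathbf G$, and $\wt R_j=\sum_kA_{j,k}R_k$, where $A$ is the non-backtracking matrix of $\mathbf G$. By \eqref{e:rec}, these finitely many functions solve the polynomial system
\[
\begin{pmatrix}R_j&-1\end{pmatrix}T_j\binom1{\wt R_j}=0\,,
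\]
whose coefficients are entire. Its Jacobian matrix has entries $\zeta_j^{-1}(\delta_{j,k}-\zeta_j^2A_{j,k})$. It is invertible for $z\in\h$, since by \eqref{e:current} the matrix $(\zeta_j^2A_{j,k})$ is a strict contraction for the norm $\max_j|x_j|/\Im R_j$.

Fix $\lambda_0\in\R$, and regard the $R_j$ as germs of meromorphic functions on upper half-discs centred at $\lambda_0$. By the first two facts, they are convergent Puiseux series. Let $J$ be $(\lambda_0-r,\lambda_0)$ or $(\lambda_0,\lambda_0+r)$, with $r$ small. Then every $R_j$ extends analytically across $J$, and $\Im R_j$ is either identically zero or everywhere positive on $J$. The finitely many denominators in \eqref{e:kernel} are nonzero Puiseux series, so they do not vanish on $J$.

If some $\Im R_j$ vanishes on $J$, then all of them do, by \eqref{e:real} and the third fact. The kernels \eqref{e:kernel} then extend continuously to $J$, where they are real and symmetric. By Stone's formula, the spectral projection on $J$ annihilates every function supported on an edge, so $J\cap\sigma(\cH_0)=\emptyset$. Otherwise $J\subset\Sigma$, and Lemma~\ref{l:ac} applies to every relatively compact open subinterval of $J$.

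Finally, cover $\R$ by a locally finite family of the intervals $(\lambda_0-r,\lambda_0+r)$, and let $\mathfrak D$ be the set of their centres. By connectedness, the same alternative holds throughout each component of $\R\setminus\mathfrak D$.
\end{proof}

\section{AC spectrum for the perturbed tree}\label{s:random}

We turn to Theorem~\ref{t:random}. Fix $\lambda_0\in\Sigma\setminus\sigma_D$. We compare the random tree at $z\in\h$ with the unperturbed tree at the real energy $\lambda_0$, so that there is a single small parameter,
\[
\delta=\eps+|z-\lambda_0|\,.
\]
Until \S\ref{s:end}, the letter $K$ and the symbol $O(\cdot)$ stand for deterministic constants that depend only on $\bT$ and $\lambda_0$. We assume $\delta\le\delta_0$, where $\delta_0=\delta_0(\bT,\lambda_0)\le 1$ is sufficiently small. A superscript $0$ now refers to the unperturbed tree at $\lambda_0$. By \textbf{(P0)}, and because $\lambda_0\notin\sigma_D$,
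\begin{equation}\label{e:close}
T_b=T_b^0+O(\delta)\,,\qquad\|T_b\|\le K\,,\qquad|S_b|\ge1/K\qquad(b\in B)\,.
\end{equation}

For a forward edge $b$, write $H_b=R_b^0(\lambda_0+\ii0)\in\h$ and $\wt H_b=\sum_{c\in\cN_b^+}H_c$. These numbers satisfy \eqref{e:rec} and \eqref{e:real}, with $T_b^0$ and $\zeta_b^0=C_b^0+H_bS_b^0$. Since $\Im\zeta_b^0=S_b^0\Im H_b\ne0$, we have
\begin{equation}\label{e:rho}
\rho_b:=\zeta_b^0\big/\,\overline{\zeta_b^0}\ne1\,,\qquad|\rho_b|=1\,.
\end{equation}
All these unperturbed quantities depend only on the label of $b$.

\subsection{The one step expansion}

For $g,h\in\h$, define
\[
\gamma(g,h)=\frac{|g-h|^2}{\Im g\,\Im h}\,,\qquad
\xi(g,h)=\frac{(g-h)(\bar g-h)}{\Im g\,\Im h}\,,\qquad
a(g,h)=\frac{g-h}{\Im g}\,.
\]
Directly from the definitions,
\begin{equation}\label{e:link}
\xi=\gamma-2\ii a\qquad\text{and}\qquad\gamma\le|\xi|\,.
\end{equation}
Also $\gamma+4=|g-\bar h|^2/(\Im g\Im h)$. Hence, when $h$ is one of the finitely many numbers $H_b$ or $\wt H_b$,
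\begin{equation}\label{e:compare}
N(g)/K\le1+\gamma(g,h)\le KN(g)\,.
\end{equation}

Denote by $\gamma_b,\xi_b,a_b$ the values of these functions at $(R_b,H_b)$, and by $\wt\gamma_b,\wt\xi_b,\wt a_b$ their values at $(\wt R_b,\wt H_b)$. The reason for introducing $\xi$ and $a$ is that an edge rotates the first, while a vertex averages the second.

\begin{lem}\label{l:one}
Let $b$ be a forward edge and $\kappa_b=|\zeta_b|^2\Im\wt R_b/\Im R_b\in(0,1)$. Then
\begin{equation}\label{e:edge}
\gamma_b=\kappa_b\wt\gamma_b+O(\delta)(1+\wt\gamma_b)\,,\qquad
\xi_b=\kappa_b\rho_b\,\wt\xi_b+O(\delta)(1+\wt\gamma_b)\,.
\end{equation}
Moreover, with the weights $p_c=\Im H_c/\Im\wt H_b$, which sum to $1$,
\begin{equation}\label{e:vertex}
\wt\gamma_b=\sum_{c\in\cN_b^+}p_c\gamma_c-D_b\,,\qquad\text{where}\quad
D_b=\frac1{\Im\wt H_b}\sum_{c\in\cN_b^+}\Im R_c\,|a_c-\wt a_b|^2\,.
\end{equation}
\end{lem}

\begin{proof}
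We omit the index $b$. The determinant of the columns $\binom1H$ and $\binom1R$ is $R-H$. Insert \eqref{e:rec} in both columns, and use $T=T^0+O(\delta)$ and $\det T^0=1$. As $T^0$ is real, the same can be done with $\overline H$ in place of $H$. This gives
\begin{align*}
R-H&=\zeta\,\zeta^0\,\big[\wt R-\wt H+O(\delta)(1+|\wt R|)\big]\,,\\
R-\overline H&=\zeta\,\overline{\zeta^0}\,\big[\wt R-\overline{\wt H}+O(\delta)(1+|\wt R|)\big]\,.
\end{align*}
Multiply the first line by its own conjugate, or by the conjugate of the second line. Then divide by $\Im R\,\Im H$, which equals $\kappa^{-1}|\zeta\zeta^0|^2\Im\wt R\,\Im\wt H$ by \eqref{e:real}. We obtain \eqref{e:edge} with errors $O(\delta)N(\wt R)$, and \eqref{e:compare} puts them in the stated form.

Next, $\wt a$ is the mean of the $a_c$ with weights $\Im R_c$. Therefore
\[
\sum_c\Im R_c\,|a_c-\wt a|^2=\sum_c\Im R_c\,|a_c|^2-\Im\wt R\,|\wt a|^2=\sum_c\gamma_c\Im H_c-\wt\gamma\,\Im\wt H\,,
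\]
which is \eqref{e:vertex}.
\end{proof}

\subsection{\texorpdfstring{$L^1$}{L1} continuity of the WT function}

\begin{prp}\label{p:first}
For every forward edge $b$, we have $\expect\gamma_b\le K\sqrt\delta$.
\end{prp}

\begin{proof}
For fixed $z$, all the random variables below are bounded, by \eqref{e:apriori}. By \textbf{(P2)}, the number $m_b=\expect\gamma_b$ depends only on the label of $b$. Let $m<\infty$ be the largest of these numbers.

\smallskip
\textbf{Step 1:} \emph{Choice of an edge.} By \eqref{e:vertex}, $\expect\wt\gamma_b\le m$. Taking expectations in \eqref{e:edge} and \eqref{e:vertex}, we find for every forward $b$ that
\begin{equation}\label{e:budget}
\expect D_b+\expect\big[(1-\kappa_b)\wt\gamma_b\big]+\sum_{c\in\cN_b^+}p_c(m-m_c)\le m-m_b+K\delta(1+m)\,.
\end{equation}
Each term on the left is nonnegative, and $p_c\ge1/K$. At an edge attaining the maximum $m$, it follows that every child $c$ satisfies $m-m_c\le K\delta(1+m)$. By \textbf{(C2)} with $l=k'$, one of these children has a child of its own label. We thus obtain a forward edge $b$ and a child $c\in\cN_b^+$ with the same label as $b$, such that
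\begin{equation}\label{e:small}
m-m_b\le K\delta(1+m)\,,\qquad
\expect D_b+\expect\big[(1-\kappa_b)\wt\gamma_b\big]\le K\delta(1+m)\,.
\end{equation}
The second bound follows from the first by \eqref{e:budget}.

For the rest of the proof, $X\approx Y$ means that $\expect|X-Y|\le K\sqrt\delta\,(1+m)$. By \eqref{e:edge} and \eqref{e:small}, we have $\gamma_b\approx\wt\gamma_b$.

\smallskip
\textbf{Step 2:} \emph{We have $a_b\approx\wt a_b$.} By \eqref{e:compare}, $\expect(1/\Im R_c)\le K(1+m)$. The Cauchy--Schwarz inequality and \eqref{e:small} give
\[
\big(\expect|a_c-\wt a_b|\big)^2\le\expect\Big(\frac1{\Im R_c}\Big)\,\expect\big(\Im R_c\,|a_c-\wt a_b|^2\big)\le K\delta(1+m)^2\,.
\]
By \textbf{(C0)}, $b$ has a second child $c'$, for which the same bound holds. Thus $a_c\approx\wt a_b\approx a_{c'}$. Let $\mu=\expect a_{c'}$. Since $a_c$ and $a_{c'}$ are independent by \textbf{(P1)}, Jensen's inequality gives $\expect|a_c-\mu|\le\expect|a_c-a_{c'}|$, so $a_c\approx\mu$. Now $\mu$ is a constant, and $a_b$ has the same law as $a_c$ by \textbf{(P2)}. Hence $a_b\approx\mu\approx a_c\approx\wt a_b$.

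\smallskip
\textbf{Step 3:} \emph{Conclusion.} Since $\xi=\gamma-2\ii a$, the first two steps give $\xi_b\approx\wt\xi_b$. On the other hand, $\xi_b\approx\kappa_b\rho_b\wt\xi_b$ by \eqref{e:edge}. Therefore
\[
(1-\kappa_b\rho_b)\,\wt\xi_b\approx0\,.
\]
By \eqref{e:rho}, the segment from $0$ to $\rho_b$ does not contain $1$, so $|1-\kappa_b\rho_b|\ge1/K$. As $\wt\gamma_b\le|\wt\xi_b|$, we get $\gamma_b\approx\wt\gamma_b\approx0$. With \eqref{e:small}, this says that $m\le K\sqrt\delta\,(1+m)$. If $\delta_0$ is so small that $K\sqrt{\delta_0}\le1/2$, then $m\le2K\sqrt\delta$.
\end{proof}

\subsection{Tails and inverse moments}

The next inequality holds for every realization of the disorder.

\begin{lem}\label{l:two}
There is a constant $K_1\ge2$ such that for every $b\in B$,
\[
N(R_b)\le K_1\max_{b'\in\{b\}\cup\cN_b^+}\ \min_{c\in\cN_{b'}^+}N(R_c)\,.
\]
\end{lem}

\begin{proof}
By \eqref{e:rec} and \eqref{e:current}, $N(R_b)\le\|T_b\|^2N(\wt R_b)$. For $b'\in\cN_b^+$, we have $R_{b'}=(\zeta_{b'}-C_{b'})/S_{b'}$, so \eqref{e:close} and \eqref{e:current} give
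\[
|R_{b'}|^2\le K\big(1+|\zeta_{b'}|^2\big)\,,\qquad
|\zeta_{b'}|^2\le\frac{\Im R_{b'}}{\Im\wt R_{b'}}\le\frac{\Im\wt R_b}{\Im\wt R_{b'}}\,.
\]
Consequently,
\[
N(R_b)\le K\,\frac{1+\sum_{b'\in\cN_b^+}|\zeta_{b'}|^2}{\Im\wt R_b}\le K\sum_{b'\in\{b\}\cup\cN_b^+}\frac1{\Im\wt R_{b'}}\,.
\]
The last sum has at most $Q+1$ terms, and $1/\Im\wt R_{b'}\le1/\Im R_c\le N(R_c)$ for every child $c$ of $b'$.
\end{proof}

\begin{prp}\label{p:tail}
There is $\beta=\beta(\bT,\lambda_0)>0$ such that $\prob(N(R_b)>t)\le K\ee^{-t^\beta}$ for all $b\in B$ and $t>0$.
\end{prp}

\begin{proof}
Let $F(t)=(Q+1)\sup_b\prob(N(R_b)>t)$, the supremum being over forward edges. By \textbf{(C0)} and \textbf{(P1)}, each forward edge has two children with independent WT functions. Lemma~\ref{l:two} and a union bound give
\[
F(K_1t)\le F(t)^2\,.
\]
By Proposition~\ref{p:first}, \eqref{e:compare} and Markov's inequality, $F(t_0)\le\ee^{-1}$ for some $t_0=t_0(\bT,\lambda_0)$. Hence $F(K_1^nt_0)\le\ee^{-2^n}$ for all $n\ge0$.

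Now let $b\in B$ be arbitrary. Every edge has at least two children, of which at most one is not forward. Each minimum in Lemma~\ref{l:two} is therefore at most $N(R_c)$ for a fixed forward edge $c$, and
\[
\prob\big(N(R_b)>K_1^{n+1}t_0\big)\le F(K_1^nt_0)\le\ee^{-2^n}\,.
\]
By monotonicity in $t$, the claim holds for any $0<\beta<\log2/\log K_1$.
\end{proof}

\subsection{Proof of the main theorem}\label{s:end}

\begin{proof}[Proof of Theorem~\ref{t:random}]
Cover $I$ by finitely many intervals $\{|\lambda-\lambda_0|<\delta_0(\bT,\lambda_0)/3\}$ with $\lambda_0\in I$. Let $J$ be their union and $\eps_0$ the smallest of their radii. Suppose $\eps\le\eps_0$, $\lambda\in J$ and $z=\lambda+\ii\eta$. For $0<\eta\le\eps_0$, Proposition~\ref{p:tail} gives \eqref{e:main}. For $\eps_0<\eta\le1$, it follows from the deterministic bound \eqref{e:apriori}, after increasing $K$. All moments of $N(R_b(z))$ are thus bounded uniformly in $b$ and $z$, which proves \eqref{e:greens}.

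By Fatou's lemma and Fubini's theorem, the left side of \eqref{e:crit} has finite expectation. There are countably many vertices, so Lemma~\ref{l:ac} applies almost surely.
\end{proof}

\appendix

\section{Proofs of the standard facts}\label{s:app}

\subsection{The WT functions}

\begin{proof}[Proof of Lemma~\ref{l:wt}]
Let $\chi$ be smooth on $b$, equal to $1$ near $o_b$, and equal to $0$ near $t_b$ and on the rest of the cone. Then
\[
V_b=\chi-(\cH_b^D-z)^{-1}\big(-\chi''+(W-z)\chi\big)
\]
has the required properties and is holomorphic in $z$ with values in $W^{2,2}$. Any $L^2$ solution lies in $W^{2,2}$, by the equation. If it vanishes at $o_b$, it belongs to $\ker(\cH_b^D-z)=\{0\}$. This proves uniqueness.

On $b$ we have $V_b(x)=C_b(x)+R_bS_b(x)$, so $V_b(t_b)=\zeta_b$. By uniqueness, $V_b=\zeta_bV_c$ on $\bT_c$ for each $c\in\cN_b^+$. The $\delta$-condition at $t_b$ then reads $V_b'(L_b)=\zeta_b(\wt R_b-\alpha_{t_b})$. Transporting the Cauchy data from $L_b$ back to $0$ gives \eqref{e:rec}.

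Let $\eta=\Im z$. Multiply the equation by $\overline{V_b}$ and integrate by parts on each edge. The boundary terms are absolutely summable because $V_b\in W^{2,2}$, and their sum at any vertex other than $o_b$ is real. Taking imaginary parts gives $\Im R_b=\eta\|V_b\|^2$. The same formula for the children of $b$ yields
\[
\Im R_b=\eta\int_0^{L_b}|V_b|^2\,\dd x+|\zeta_b|^2\Im\wt R_b\,.
\]
This proves \eqref{e:current}. It also proves \eqref{e:apriori}, since by the Sobolev inequality and the equation,
\[
1+|R_b|^2=|V_b(0)|^2+|V_b'(0)|^2\le K\int_0^{L_b}\big(|V_b|^2+|V_b''|^2\big)\,\dd x\le K'\int_0^{L_b}|V_b|^2\,\dd x\,.
\]

Finally, let $f$ be supported on $b$ and let $u=G^zf$. For $c\in\cN_b^+\cup\cN_{\hat b}^+$, the restriction of $u$ to $\bT_c$ is a multiple of $V_c$. On $b$, the function $u$ therefore solves $-u''+(W_b-z)u=f$ with
\[
u'(0)=-R_b^-u(0)\,,\qquad u'(L_b)=(\wt R_b-\alpha_{t_b})\,u(L_b)\,.
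\]
The two factors in the numerator of \eqref{e:kernel} solve the homogeneous equation and satisfy the first and second of these conditions, respectively. Variation of constants gives \eqref{e:kernel}.
\end{proof}

\begin{rem}
When $W=0$, the function $R_b$ is continuous in $z$ and in the data of $\bT_b$, for the product topology on data obeying fixed bounds. This gives the measurability used in Section~\ref{s:random}. Indeed, along a convergent sequence of parameters, all the $R_c$ stay in a compact subset of $\h$ by \eqref{e:apriori}. On a subsequence they all converge, and so does $V_b$, edge by edge. The limit is square integrable, by Fatou's lemma and $\eta\|V_b\|^2=\Im R_b$. By uniqueness, it is the solution $V_b$ for the limiting parameters.
\end{rem}

\subsection{The criterion for AC spectrum}

\begin{proof}[Proof of Lemma~\ref{l:ac}]
Let $z\in J+\ii(0,1]$. Since $|R_b+R_b^-|\ge(\Im R_b\,\Im R_b^-)^{1/2}$, formula \eqref{e:kernel} shows that on the edge $b$,
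\[
|G^z(x,y)|\le K\sqrt{N(R_b)N(R_b^-)}\le K'\sum_{c:\,o_c=o_b}N(R_c)\,.
\]
Let $f\in L^2$ be supported on $b$. By \eqref{e:crit}, a subsequence of the functions $\lambda\mapsto\pi^{-1}\Im\langle f,G^{\lambda+\ii/n}f\rangle$ is bounded in $L^2(J)$. As measures, they converge weakly to the spectral measure of $f$, which therefore has an $L^2$ density on $J$. Such $f$ span a dense subspace, so the spectrum in $J$ is purely AC.

A holomorphic map from $\h$ to $\h$ has finite boundary values almost everywhere. By \eqref{e:crit} and Fatou's lemma, those of the $R_c$ lie in $\h$ for almost every $\lambda\in J$. At such a $\lambda$, the kernel \eqref{e:kernel} converges uniformly to a continuous symmetric kernel whose value $-1/(R_b+R_b^-)$ at $(0,0)$ is not real. The limiting operator on $L^2(0,L_b)$ is then not self-adjoint, so $\lambda$ cannot lie in the resolvent set. As the spectrum is closed, $J\subset\sigma(\cH)$.
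\end{proof}

\end{document}
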